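# Iwasawa modules of minimal canonical dimension in type E

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardakov and Wadsley proved that an infinite-dimensional finitely generated module over the rational Iwasawa algebra of a split simple $p$-adic group has canonical dimension at least half the dimension of the minimal nilpotent orbit. They left open whether this bound is optimal outside type A. We show that it is optimal in types $E_6$, $E_7$ and $E_8$ when $p$ exceeds twice the Coxeter number, by constructing modules of dimensions $11$, $17$ and $29$. The construction starts from a module of rank one over a localized Iwasawa algebra of an abelian subgroup. The action is extended to the whole group, and the localization is then removed.

## Introduction

### The general picture

Admissible Banach representations of a compact $p$-adic Lie group $G$ are dual to finitely generated modules over $\mathbb Z_p[[G]][1/p]$. The basic measure of the size of such a module is its canonical dimension $d$, which is zero exactly for finite-dimensional modules. For simple groups the small positive values do not occur.

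**Theorem** (Ardakov–Wadsley [AW, Theorem A]). *Suppose that the Lie algebra of $G$ is split semisimple and that $p$ is odd and very good. Let $r$ be half the least dimension of a non-zero coadjoint orbit. Then every infinite-dimensional finitely generated module has $d\ge r$.*

Ardakov and Johansson [AJ] extended this to non-split groups. For $\mathrm{GL}_2$ over $p$-adic fields there are recent bounds by Timmins [Ti], Sorgdrager [So] and Zhao–Hu [ZH].

In type A the value $r$ is attained by an induced module. Whether the bound is best possible in general is left open in [AW, §1.2]. In types $E_6,E_7,E_8$ one has $r=11,17,29$, while parabolic induction gives nothing below $16,27,57$. I know of no smaller examples in the literature. The enveloping algebra does have modules of dimension $r$, but the Lie algebra does not act on an Iwasawa module, so they cannot be used directly.

### Summary of the results

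Let $\mathbf G$ be the simply connected Chevalley group of type $E_6$, $E_7$ or $E_8$. Its Coxeter number is $h=12$, $18$ or $30$, and $r=h-1$.

**Theorem** (5.5). *Let $p>2h$ and $G=\mathbf G(\mathbb Z_p)$. There is a finitely generated $\mathbb Z_p[[G]]$-module $\mathbf M$ without $p$-torsion such that $\mathbf M/p\mathbf M$ and $\mathbf M[1/p]$ both have canonical dimension $h-1$.*

**Corollary** (5.6). *For $p>2h$, the Ardakov–Wadsley bound is sharp for every compact $p$-adic analytic group whose Lie algebra is split of type E.*

Smaller primes and the other root systems are not treated here.

The proof uses an abelian unipotent subgroup $A$ of rank $r$. In Section 2 we construct a module that is free of rank one over a localization of $\mathbb Z_p[[A]]$. It carries an action of a Borel subgroup and of all but two simple reflections. Section 3 supplies the two missing operators, and Section 4 verifies the relations of $G$. In Section 5 the translates of this module are glued to a sheaf, whose global sections form $\mathbf M$.

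Several ingredients have precedents.

- The use of a Heisenberg group, a cubic form and a partial Fourier transform follows the construction of complex minimal representations by Kazhdan and Savin [KS]. Torasso [To] extended such models to the whole group by amalgamation.
- There are related $\ell$-adic constructions by Lafforgue–Lysenko [LL] and Anschütz–Le Bras [AL]. We do not use their results.
- The descent in Section 2 is a form of the Tate–Sen method; see [BC, BR].
- An obstruction module computed over a commutative subalgebra still carries the action of the larger algebra, and may be too small to be non-zero. Mendonça [Me, §3.2] applies this principle to the Tor modules of $U(\mathfrak h)$-finite modules. Section 5 applies it to local cohomology, giving an extension statement similar to the theorem of Kashiwara and Vilonen [KV].

## 1. Conventions and preliminary results

Throughout, $p>2h$ and $k=\mathbb F_p$. Valuations $\nu$ are only required to be submultiplicative. We write $f=g+O(c)$ if $\nu(f-g)\ge c$. An additive operator $D$ *gains $c$* if $\nu(Df)\ge\nu(f)+c$ for all $f$. It is *bounded* if it gains some real number.

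### 1.1. Roots and the Heisenberg group

Let $B=TU\subset G$ be the standard Borel subgroup, $T_1$ the first congruence subgroup of $T$, and $G_3$ the third congruence subgroup of $G$. We write $\mathfrak g$ for the Chevalley lattice, $e_\gamma$ for its root vectors, $u_\gamma(a)=\exp(ae_\gamma)$, and $n_i$ for the standard lifts of the simple reflections.

Let $\theta$ be the highest root, $\alpha$ the simple root not orthogonal to $\theta$, and $\beta$ the unique neighbour of $\alpha$. Put $\theta'=\theta-\alpha$ and $\theta''=\theta'-\beta$.

Let $V$ be the span of the $2h-4$ root vectors with $\alpha$-coefficient $1$. The formula $[b,b']=\omega(b,b')e_\theta$ defines a perfect alternating form on $V$, and $H=\exp(V\oplus\mathbb Z_pe_\theta)$ is a Heisenberg group. The $\beta$-coefficients of the roots of $V$ range from $0$ to $3$, with the extreme values only at $\alpha$ and $\theta'$. Let $\Phi_2$ be the set where this coefficient is $2$. Its elements are orthogonal to $\alpha$. Put
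$$\Phi_L=\Phi_2\cup\{\theta'\},\qquad \Phi_A=\Phi_L\cup\{\theta\}.$$
These sets span a Lagrangian $L\subset V$ and an abelian subalgebra $\mathfrak a$ of rank $r$. The set $\Phi_A$ consists of all roots with $\beta$-coefficient at least $2$. Hence $A=\exp\mathfrak a$ is normalized by $B$ and by the $n_i$ with $i\ne\beta$. For $\gamma\in\Phi_L$ choose $e_\gamma^\dagger=\pm e_{\theta-\gamma}$ with $\omega(e_\gamma,e_\gamma^\dagger)=1$.

The only root of $\Phi_2$ pairing negatively with $\beta$ is $\theta''$. Let $\Psi\subset\Phi_2$ consist of those pairing positively. The map $\gamma\mapsto\theta+\beta-\gamma$ is an involution of $\Psi$ without fixed points. Choose $\Psi=\Psi_1\sqcup\Psi_2$ so that it exchanges the two parts.

Let $X_i$ be the span of the root vectors of $\Psi_i$, let $Y_i=n_\beta X_i$, and write $L=L_0\oplus X_1\oplus X_2$ with $L_0$ spanned by root vectors. Then $\omega$ pairs $X_1$ with $Y_2$ and $X_2$ with $Y_1$. The lattices
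$$L_1=L_0\oplus X_1\oplus Y_1,\qquad L_2=X_2\oplus Y_2$$
are isotropic, and are stable under $T$ and the $\mathrm{SL}_2$ of $\beta$.

The group $\Gamma=\exp(\mathfrak a\oplus Y_1\oplus Y_2)$ has roots $\Phi_A\cup s_\beta\Phi_A$ and is normalized by this $\mathrm{SL}_2$. It is also normalized by $B$. Indeed, if $\gamma\in\Phi_A$, $\alpha_i\neq\beta$ and $s_\beta\gamma+\alpha_i$ is a root, then its reflection $\gamma+s_\beta\alpha_i$ lies in $\Phi_A$.

Call $\tau=\lambda(1+p)\in T_1$ *generic* if the cocharacter $\lambda$ satisfies $p\nmid\langle\gamma,\lambda\rangle$ for all $\gamma\in\Phi_A$. Let $J$ be either one root outside $\pm\Phi_A$ or a pair of simple roots. No element of $\Phi_A$ lies in the span of $J$ modulo $p$, and $p>r$. So *there is a generic element killed by $J$*.

On $V^*$ use the coordinates $x_\gamma=v(e_\gamma)$ and $y_\gamma=v(e_\gamma^\dagger)$, for $\gamma\in\Phi_L$. Let $\mathcal C\subset V^*$ be the closure of the orbit of $e_{\theta'}^*$ under the standard Levi subgroup that omits $\alpha$. It is a cone.

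**Lemma 1.1.** *There is a cubic form $\mathsf N\in\mathbb Z_p[x_\gamma:\gamma\in\Phi_2]$ such that, with $F=\mathsf N/x_{\theta'}$, the part of $\mathcal C$ where $x_{\theta'}\neq0$ is given by*
$$y_\gamma=\partial F/\partial x_\gamma\qquad(\gamma\in\Phi_L).$$
*For $i=1,2$, the form $\mathsf N$ has total degree at most one in the variables of $\Psi_i$.*

*Proof.* This part of $\mathcal C$ is the big cell. It consists of the points $x_{\theta'}\exp(z)e_{\theta'}^*$, where $z$ lies in the span of the root vectors with $\alpha$-coefficient $0$ and $\beta$-coefficient $1$. The ratios $x_\gamma/x_{\theta'}$, $\gamma\in\Phi_2$, are linear coordinates for $z$. The ratios $y_\gamma/x_{\theta'}$ are quadratic in $z$ for $\gamma\in\Phi_2$, and cubic for $\gamma=\theta'$.

The tangent space at $e_{\theta'}^*$ is Lagrangian, so by homogeneity the whole cell is Lagrangian. Euler's formula shows that it is the graph of $dF$ for $F=\frac12\sum x_\gamma y_\gamma$, which has the stated form.

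Every monomial of $\mathsf N$ has weight $\theta+\theta'$, which pairs to $1$ with $\beta$. If two of its variables lie in $\Psi$, the third is therefore $x_{\theta''}$. The first two roots then sum to $\theta+\beta$, so one lies in each $\Psi_i$. ∎

### 1.2. Perfectoid rings

Let $S$ be a perfect uniform Banach algebra over $k((t))$, with spectral valuation normalized by $\nu(t)=1$. Put $q=1+t$, and let $S^\sharp$ be the cyclotomic untilt in which $q^\sharp=\zeta_p$. The multiplicative group $\mathbb D(S)=1+tS^\circ$ is a $\mathbb Z_p$-module, **which we write additively**. For $z\in\mathbb D(S)$ let $[z]$ be its Teichmüller lift, and put
$$\ell(z)=\frac{\log z^\sharp}{\zeta_p-1}\in S^{\sharp\circ},\qquad \hat z=\log[z].$$

We use the following facts about the relative Fargues–Fontaine curve [FS, Propositions II.2.2 and II.2.3]. The map $z\mapsto\hat z$ identifies $1+S^{\circ\circ}$ with $H^0(\mathcal O(1))$. The divisor of $\hat q$ is $S^\sharp$, and the value of $\hat z$ on it is $\log z^\sharp$.

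**Lemma 1.2.**

1. *The map $\ell$ is a pro-étale torsor under $\mathbb Z_pq$ over the closed unit disc. Modulo topologically nilpotent elements, $\ell(1+ta)\equiv a^\sharp-(a^\sharp)^p$.*
2. *If $z_i,z_i'\in\mathbb D(S)$ and $\sum\ell(z_i)\ell(z_i')=0$, there is a unique $w\in\mathbb D(S)$ with $\sum\hat z_i\hat z_i'=\hat q\,\hat w$.*

*Proof.* The series $\log(1+(\zeta_p-1)X)/(\zeta_p-1)$ reduces to $X-X^p$. It therefore defines an étale $\mu_p$-torsor of unit discs. Extracting compatible $p$-power roots gives (1).

In (2) the sum is a section of $\mathcal O(2)$ vanishing on $S^\sharp$. So it equals $\hat q\hat w$ for a unique $w\in1+S^{\circ\circ}$. At each rank one point, a Gauss norm is multiplicative, and the Gauss norm of $\hat z$ is a strictly increasing function of the distance from $z$ to $1$. Hence $w\in\mathbb D(S)$. ∎

Let $\mathbf W(S)$ be the complete ring of Witt vectors $\sum p^i[a_i]$ with $\nu(a_i)+ip\to\infty$, valued by $\min_i(\nu(a_i)+ip)$. Thus $\nu(p)=p$. If $a,a'\in S^\circ$ and $a=a'+O(c)$ with $c\le p$, then $[a]=[a']+O(c)$. In $\mathbf W(S)$ we also write $t$ for $[q]-1$. For variables $\xi=(\xi_1,\dots,\xi_l)$, let $\mathbf W(S)\langle\xi\rangle$ be the ring of convergent series with $\nu(\xi_i)=1$.

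**Lemma 1.3.** *Let $S/S_0$ be a pro-étale torsor under $I\cong\mathbb Z_p^j$. Let $I$ act continuously on $\mathbf W(S)\langle\xi\rangle$ by $b*f=c_b\,b(f)$, where $c_b=1+O(c)$ and $c>0$. Then:*

1. *the higher cohomology vanishes;*
2. *if $b*f'=f'+O(c')$ for all $b$, then for each $\varepsilon>0$ there is an invariant $f=f'+O(c'-\varepsilon)$;*
3. *the invariants are $\mathbf W(S_0)\langle\xi\rangle\,g$ for some $g=1+O(c/2)$.*

*Proof.* Choose $c_0\in\mathbb Z[1/p]$ with $0<c_0\le\min(c,1)$. Modulo $O(c_0)$, the unit ball is a direct sum of copies of $S^\circ/t^{c_0}$ with the untwisted action. Its higher cohomology is almost zero by almost purity [Sc, §7]. By dévissage and completeness the same holds for the unit ball. This gives (1) and (2). For (3), apply (2) to $f'=1$ and divide by the resulting unit. ∎

### 1.3. Small vectors

Let $\sigma$ be a bounded automorphism of a complete valued group $E$. Call $e\in E$ *$\sigma$-small* if $\nu((\sigma-1)^ne)-3n$ is bounded below.

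We say that $\sigma$ *splits* $E$ if there is a $\sigma$-stable decomposition $E=E^s\oplus E^u$, with bounded projections, and a constant $C$ such that $(\sigma-1)^n$ gains $3n-C$ on $E^s$ and has an inverse gaining $-2n-C$ on $E^u$. In that case $E^s$ is the set of small vectors. Comparing the two rates shows that a bounded operator commuting with $\sigma$ preserves both summands.

**Lemma 1.4.** *Let $E=E_0\oplus E_1$ be orthogonal, and let $\sigma-1=D_0+D_1$. Suppose that $D_0$ preserves the summands, gains $3$ on $E_0$, and has an inverse gaining $-2$ on $E_1$. Suppose that $D_1$ gains $3$.*

*Then $\sigma$ splits $E$, and $E^s$ is a graph over $E_0$. The projection $\pi$ onto $E^s$ gains $0$, and $\pi-1$ gains $1$ on $E_0$.*

*Proof.* Write $\sigma-1=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The blocks $a,b,c$ gain $3$, and $d^{-1}$ gains $-2$. By contraction, the equations
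$$f=d^{-1}(fa+fbf-c),\qquad g=(ag+b-gcg)d^{-1}$$
have solutions $f:E_0\to E_1$ and $g:E_1\to E_0$ that gain $1$. Their graphs are $E^s$ and $E^u$. ∎

### 1.4. Microlocalization and dimension

Let $\mathfrak h\subset\mathfrak g$ be a saturated subalgebra, and put $k[\mathfrak h]=\operatorname{Sym}(\mathfrak h/p)$. Filter $\Lambda=(\mathbb Z/p^n)[[\exp p^3\mathfrak h]]$ by the powers of its maximal ideal. Its graded ring is the commutative ring $k[\mathfrak h][\bar p]/(\bar p^n)$.

A filtered $\Lambda$-module can be microlocalized at a multiplicative set of homogeneous elements of $k[\mathfrak h]$; see [LvO] and [AW, §2.4]. One localizes the Rees module modulo powers of the Rees parameter and passes to the limit. On graded modules this is ordinary localization.

The construction is functorial for bounded maps, so equivalent filtrations give the same result. It may be computed over any commutative subring containing lifts of the inverted elements. It is exact on modules with good filtrations, over $\Lambda$ or over one of its microlocalizations. Varying the multiplicative set gives a sheaf on $\operatorname{Proj}k[\mathfrak h]$.

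The canonical dimension of a finitely generated module over $k[[G]]$ or $\mathbb Z_p[[G]][1/p]$ is $\dim G$ minus its grade. Over $k[[G]]$ it equals the Krull dimension of the graded module. If $\mathbf M$ is finitely generated over $\mathbb Z_p[[G]]$ and has no $p$-torsion, then
$$d(\mathbf M[1/p])\le d(\mathbf M/p\mathbf M).\tag{1.1}$$
Indeed, $\mathbf M$ and $\mathbf M/p\mathbf M$ have the same grade over their respective rings, and localization cannot lower the grade.

## 2. A module of rank one over the abelian subgroup

We first construct an equivariant line bundle on a perfected region in the character space of $A$. We then descend it to the region itself and prove a form of Schur's lemma.

### 2.1. The perfectoid model

Put $t_\gamma=u_\gamma(1)-1\in k[[A]]$ and $t=t_\theta$. Give each $t_\gamma$ valuation $1$, so that the graded ring is $k[\mathfrak a]$. Let
$$\delta=e_\theta^pe_{\theta'}-e_\theta e_{\theta'}^p,\qquad \delta'=e_\theta^pe_{\theta''}-e_\theta e_{\theta''}^p .$$
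For $d=\delta$ or $\delta\delta'$, let $R_d$ be the completed localization of $k[[A]]$ at $d$. For $d=\eta$, let it be the completed fraction field. Let $\tilde R_d$ be the completed perfection of $R_d$.

Each $\chi\in\mathfrak a[1/p]$ defines an element of $\tilde R_d$, with Teichmüller lift $[\chi]$. Let $\mathbf R_d\subset\mathbf W(\tilde R_d)$ be the corresponding completed localization of $\mathbb Z_p[[A]]$, embedded by $\chi\mapsto[\chi]$. Then $\mathbf R_d/p=R_d$. For $\Omega\subset\Phi_A$, let $\mathbf R_d^\Omega$ be the closed subring obtained by adjoining all $[p^{-n}e_\gamma]$ with $\gamma\in\Omega$. For $\Omega=\Phi_A$ this is $\mathbf W(\tilde R_d)$.

For $\gamma\in\Omega$ we have
$$\mathbf R_d^\Omega=\widehat\bigoplus_{a\in\mathbb Z[1/p]\cap[0,1)}\mathbf R_d^{\Omega\smallsetminus\gamma}\,[ae_\gamma].\tag{2.1}$$
The valuation $\nu'$ making this basis orthonormal satisfies $\nu-1\le\nu'\le\nu$. Indeed, a unitriangular integral change of basis gives an orthogonal basis with symbols $e_\gamma^a$, $0\le a<1$.

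Let $Z$ be the space of pairs $\phi=(q,v)$, where $v\in\operatorname{Hom}(V,\mathbb D)$, $\ell\circ v\in\mathcal C$, and $\ell(x_{\theta'})$ is an integral unit. We regard $\phi$ as a linear form on $\operatorname{Lie}H$ with $\phi(e_\theta)=q$. By Lemmas 1.1 and 1.2, restriction to $\mathfrak a$ makes $Z$ a pro-étale torsor over $\operatorname{Spa}\tilde R_\delta$ under $L$, acting by $v\mapsto v+\omega(b,\cdot)q$. In particular $Z$ is affinoid perfectoid.

The group $H$ acts on $\mathbf W(\mathcal O(Z))$ by
$$(\exp(b+ce_\theta)f)(q,v)=[cq+v(b)/2]\;f(q,v+\omega(b,\cdot)q).$$
An element $g$ of the Levi subgroup acts by $(gf)(\phi)=f(\phi\circ\operatorname{Ad}g)$, provided it preserves the unit condition. This makes sense because replacing $q$ by a $\mathbb Z_p^\times$-multiple keeps the untilt and rescales $\ell$ by a unit. We obtain an isometric action of
$$P_0=\langle B,\ n_i:i\ne\alpha,\beta\rangle .$$

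For an isotropic lattice $I\subset V$, the operators $b*f=[-v(b)]\exp(b)f$ define an action of $I$ commuting with $H$. We call its invariants *$I$-covariant*. Explicitly, the condition is
$$f(q,v+\omega(b,\cdot)q)=[v(b)/2]\,f(q,v)\qquad(b\in I).$$
Let $\tilde M$ be the module of $L$-covariant functions. It is stable under $P_0$, and $A$ acts on it through $\mathbf R_\delta$. Put $\sigma_\gamma=\exp(pe_\gamma^\dagger)$ for $\gamma\in\Phi_L$. These elements commute with each other.

**Lemma 2.1.** *The $\mathbf W(\tilde R_\delta)$-module $\tilde M$ is free on an element $f=1+O(1)$ such that $\sigma f=f+O(p-2)$ whenever $\sigma$ is some $\sigma_\gamma$ or lies in $T_1$.*

*Proof.* Put
$$a=\prod_{\gamma\in\Phi_L}\Big(\frac{[y_\gamma]-1}{t}\Big)^{p-1},\qquad f'=\sum_{b}b*a,$$
where $b$ runs over representatives of $L/pL$. Since $\sum_{j\in k}(X+j)^{p-1}=-1$ and $L$ has even rank, $f'=1+O(1)$.

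Modulo $O(p-1)$, the element $a$ is fixed by $T_1$, by the $\sigma_\gamma$, and by the $*$-action of $pL$. To the same precision, $f'$ is therefore fixed by $T_1$, by the $\sigma_\gamma$, and by the $*$-action of $L$. Apply Lemma 1.3. ∎

### 2.2. Descent to finite level

Write $\tilde M_d=\mathbf W(\tilde R_d)\otimes\tilde M$. The action of $P_0$ extends semilinearly to $\tilde M_\eta$.

**Proposition 2.2.** *There is a generator $f_0$ of $\tilde M$ such that the modules $M_d=\mathbf R_df_0$ and $M_d^\Omega=\mathbf R_d^\Omega f_0$ have the following properties.*

1. *If $\theta\in\Omega$ and $\gamma\in\Omega\cap\Phi_L$, then $\sigma_\gamma$ splits $M_d^\Omega$, with small part $M_d^{\Omega\smallsetminus\gamma}$.*
2. *For every generic $\tau$, the $\tau$-small vectors of $\tilde M_d$ form $M_d$.*
3. *$M_\delta$ is stable under $P_0$.*

*Proof.* We first consider the action on the rings. The element $\sigma_\gamma$ multiplies $[ae_\gamma]$ by $[-paq]$ and fixes the other variables. So $\sigma_\gamma-1$ gains $p-1$ on the summand $a=0$ of (2.1). For $a\ne0$ the element $[-paq]-1$ is invertible, of valuation at most $1$. On that summand $\sigma_\gamma-1$ therefore has an inverse gaining $-1$.

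Next let $\tau$ be generic. The ring $\mathbf W(\tilde R_\eta)$ is the completed sum of $\mathbf R_\eta$ and of the blocks
$$[\chi]\cdot\mathbf R_\eta[p^{1-n}\mathfrak a],\qquad n\ge1,\quad 0\ne\chi\in p^{-n}\mathfrak a/p^{1-n}\mathfrak a.\tag{2.2}$$
On $\mathbf R_\eta[p^{1-n}\mathfrak a]$ the operator $\tau-1$ gains $(p-1)p^{1-n}$. Genericity gives $\nu([(\tau-1)\chi]-1)=p^{1-n}$. Hence $\tau-1$ raises every valuation in the block by exactly $p^{1-n}\le1$.

The same computation applies to the blocks of $\mathbf R_\delta^{\{\theta\}}$ over $\mathbf R_\delta$. There $[(\tau-1)\chi]-1$ is invertible, so $\tau-1$ has an inverse gaining $-2$ for $\nu'$.

Now start from $\Omega=\Phi_A$ and the generator of Lemma 2.1, and remove the elements of $\Omega$ one at a time. Use $\sigma_\gamma$ to remove $\gamma\in\Phi_L$, and a generic $\tau$ to remove $\theta$ last. Suppose that the current module $\mathbf R_\delta^\Omega f$ is stable under $T_1$ and all the $\sigma_\gamma$, and that these move $f$ by $O(c)$ with $c\ge4$. Lemma 1.4 applies to (2.1) with the valuation $\nu'$.

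The small part is a module over $\mathbf R_\delta^{\Omega\smallsetminus\gamma}$, by the twisted Leibniz rule. It is also a graph over $\mathbf R_\delta^{\Omega\smallsetminus\gamma}f$. So it is generated by $\pi f=f+O(1)$.

The projection for $\sigma_\gamma$ commutes with the other $\sigma_{\gamma'}$. It commutes with $T_1$ too, because $T_1$ conjugates $\sigma_\gamma$ to unit powers of itself, and these have the same splitting. The last projection also commutes with $T_1$. Each step thus lowers $c$ by at most $1$. Since $p-2-r\ge4$, all $r$ steps can be carried out.

Let $f_0$ be the final generator. Then $T_1$ multiplies $f_0$ by elements of $\mathbf R_\delta$ of the form $1+O(4)$. This does not affect the estimates on the blocks (2.2), which proves (2). The generator from the previous step proves (1) in the same way.

For (3), each root subgroup of $P_0$ outside $A$ commutes with a generic element, and so does $T$. Now apply (2). ∎

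### 2.3. Schur's lemma

Let $\hat M_d$ be the $p$-adic completion of $M_d$. Let $\mathcal A$ be the group of $\mathbb Z_p$-linear automorphisms of $\hat M_\eta$ which, together with their inverses, are bounded modulo every $p^n$. The next argument is of the kind used in Chai's rigidity theorem [Ch].

**Lemma 2.3.** *If $c\in\mathcal A$ commutes with $A$, and commutes up to a scalar with a generic $\tau$, then $c\in\mathbb Z_p^\times$.*

*Proof.* We first show that an element $f\in R_\eta$ fixed by some $\tau^{p^i}$ lies in $k$. Write $\tau=\lambda(1+p)$. For large $j$, Taylor expansion gives
$$0=\tau^{p^{j-1}}f-f=\sum_{\gamma\in\Phi_A}\langle\gamma,\lambda\rangle\,t_\gamma^{p^j}(1+t_\gamma)\frac{\partial f}{\partial t_\gamma}+O(2p^j-C).$$
If some derivative were non-zero, the leading terms would give a non-trivial relation $\sum a_\gamma e_\gamma^{p^j}=0$ for all large $j$, with $a_\gamma$ independent of $j$. This is impossible because the Moore determinant is non-zero. So $f$ is a $p$-th power. Its root is again fixed, and hence $f\in\bigcap_n R_\eta^{p^n}=k$.

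By continuity, $c$ is multiplication by a unit of the $p$-adic completion of $\mathbf R_\eta$, and $\tau(c)/c\in\mathbb Z_p^\times$. Since $\tau$ acts trivially on the graded ring, this ratio is $1$ modulo $p$. Thus $c$ is constant modulo $p$.

Suppose that, after rescaling, $c=1+p^jc_1$ with $j\ge1$. Then $(\tau-1)c_1$ is constant modulo $p$, so $\tau^p$ fixes $c_1$ modulo $p$. Hence $c_1$ is constant modulo $p$, and induction finishes the proof. ∎

## 3. Two intertwining operators

We now construct operators for $n_\alpha$ and $n_\beta$. The first comes from a symmetry of the equations of $Z$. The second is a partial Fourier transform, realized as a symmetry of a cohomology group.

### 3.1. The reflection in $\alpha$

**Proposition 3.1.** *There is $\Sigma_\alpha\in\mathcal A$ preserving $M_\delta$ such that $\Sigma_\alpha g\Sigma_\alpha^{-1}=n_\alpha gn_\alpha^{-1}$ for all $g\in AT$.*

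*Proof.* Write $u=x_{\theta'}$. By Lemmas 1.1 and 1.2 there are $\mathbb D$-valued functions $z_\gamma$, for $\gamma\in\Phi_2$, and $w$ on $Z$ such that
$$\hat u\hat y_\gamma-\hat q\hat z_\gamma=\partial_\gamma\mathsf N(\hat x),\qquad \hat q\hat w=\hat u\hat y_{\theta'}+\tfrac13\sum_{\gamma\in\Phi_2}\hat x_\gamma\hat y_\gamma .\tag{3.1}$$
The function $w$ is $T$-invariant. Translation by $\sum b_\gamma e_\gamma\in L$ adds $b_\gamma q$ to $y_\gamma$, adds $b_\gamma u$ to $z_\gamma$, and adds $b_{\theta'}u+\frac13\sum_{\Phi_2}b_\gamma x_\gamma$ to $w$.

Therefore $f\mapsto[-w/2]f$ identifies $\tilde M$ with the functions on $Z/\mathbb Z_pe_{\theta'}$ that are multiplied by $[\frac13\sum_{\Phi_2} b_\gamma x_\gamma]$ under these translations.

This quotient is the space of tuples $(q,u,(x_\gamma,y_\gamma,z_\gamma)_{\gamma\in\Phi_2})$ over $\operatorname{Spa}\tilde R_\delta$ satisfying the first equation of (3.1). The substitution
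$$(q,u,x,y,z)\mapsto(u,-q,x,z,-y)$$
preserves that equation and commutes with the translations. It preserves the bounds because $t_{\theta'}/t_\theta$ is an integral unit.

The induced isometry of $\tilde M$, or its inverse, conjugates $A$ and $T$ as $n_\alpha$ does. It commutes with a generic element killed by $\alpha$, so it preserves $M_\delta$. Being semilinear, it extends to $\hat M_\eta$. ∎

### 3.2. The reflection in $\beta$

In this subsection $d=\delta$ or $\delta\delta'$, and $Z_d$ is the pullback of $Z$ to $\tilde R_d$. Let $K_d$ be generated by $u_{\pm\beta}(p\mathbb Z_p)$, together with $n_\beta$ when $d=\delta\delta'$. This group acts on $Z_d$. It preserves the module $W$ of $L_1$-covariant functions on $Z_d$, and so do $H$ and $T$.

Put $I=L_0\oplus X_1$ and $m=|\Psi_2|$. By Lemma 1.1, the equations for the $y_\gamma$ with $\gamma\in\Psi_2$ do not involve the $x_\gamma$ with $\gamma\in\Psi_2$. Hence
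$$Z_d/I=Q\times\mathbb D^m,$$
where $Q$ has coordinates $(q,v|_{L_1})$ and $\mathbb D^m$ has coordinates $v|_{X_2}$. The space $Q$ is an $X_2$-torsor over the perfectoid space with coordinates $(q,v|_I)$.

**Lemma 3.2.** *We have $W=\mathbf W(\mathcal O(Q))f_1$ for some $f_1=1+O(1/2)$.*

*Proof.* Let $Z^0\subset Z_d$ be given by $v|_{X_2}=0$. It is an $I$-torsor over $Q$, so by Lemma 1.3 it carries an $I$-covariant function $f^0=1+O(1/2)$.

Consider two points $(x,y)$ and $(x^0,y^0)$ of the graph of $dF$, where $x^0$ is obtained from $x$ by setting the variables of $\Psi_2$ to zero. The function $F$ is homogeneous of degree two and affine in those variables. Euler's formula then gives $y\cdot x^0=x\cdot y^0$.

By Lemma 1.2 we can therefore define $w$ on $Z_d\times_QZ^0$ by
$$\hat q\hat w=\sum_{\gamma\in\Phi_L}(\hat y_\gamma\hat x^0_\gamma-\hat x_\gamma\hat y^0_\gamma).$$
Translating $v$ by $b\in L_1$ adds $v(b)$ to $w$. Translating $v^0$ by $b\in I$ subtracts $v(b)$. So $f_1=[w/2]f^0(v^0)$ descends to an $L_1$-covariant unit on $Z_d$.

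It remains to show that the $Y_1$-invariants of $\mathcal O(Q\times\mathbb D^m)$ are $\mathcal O(Q)$. As in Proposition 2.2, an invariant has no terms with fractional exponents in the last $m$ variables. The invariants form a perfect ring, so they do not depend on these variables at all. ∎

For a lattice $J\subset L_2$ spanned by root vectors, write $\{b\}$, $b\in J$, for the group elements in $\mathbb Z_p[[J]]$. Let $W\langle J\rangle$ consist of the convergent series over $W$ in the variables $\{e\}-1$, one for each root vector $e$ of $J$, each of valuation $1$. Let $J$ act by
$$b\star(f\{b'\})=(\exp(b)f)\,\{b'-b\}.$$

The group $\Gamma$ acts on $W\langle L_2\rangle$, commuting with $\star$, as follows. An element $b\in L_2$ multiplies by $\{b\}$. The element $u_\theta(c)$ multiplies by $[cq]$. An element $b\in L_1$ acts by
$$f\{b'\}\longmapsto[v(b)+\omega(b,b')q]\,f\{b'\}.\tag{3.2}$$
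The groups $T$ and $K_d$ act by $f\{b\}\mapsto(gf)\{gb\}$, normalizing both actions.

Put $E=M_d^{\Phi_A\smallsetminus\Psi_2}$ and $E^s=M_d^{\Phi_A\smallsetminus\Psi}$.

**Lemma 3.3.**

1. *The cohomology of $X_2$ in $W\langle L_2\rangle$ is $E\langle Y_2\rangle$, concentrated in degree zero.*
2. *There is a constant $C$ such that, for each root vector $e$ of $Y_1\oplus Y_2$ and all $j\ge0$, the operator $(\exp e-1)^j$ gains $j-C$ on $E^s$.*

*Proof.* Lemmas 1.3 and 3.2 give the vanishing of higher cohomology. They also show that $W\langle X_2\rangle^{X_2}$ is generated by a unit, over the ring of series in the variables $\{e\}-1$ with coefficients depending on $(q,v|_I)$.

The substitution $\{b\}\mapsto[v(b)]$, for $b\in X_2$, identifies this ring with $\mathbf R_d^{\Phi_A\smallsetminus\Psi_2}$. It turns $\star$ into $*$. It therefore embeds the invariants isometrically in $\tilde M_d$, as $\mathbf R_d^{\Phi_A\smallsetminus\Psi_2}g$ for a generator $g$ of $\tilde M_d$. The embedding respects $T$, $L_1$ and $X_2$, and also the action of $Y_2$ on coefficients.

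A root vector $e$ of $Y_1$ acts on $W\langle X_2\rangle$ by (3.2). It multiplies by $[v(e)]$ and multiplies a single variable $\{b\}$ by $[\pm q]$. Use the equivalent valuation in which the elements
$$\{b\}^i\big((\{b\}^p-1)/t^p\big)^j,\qquad 0\le i<p,\quad j\ge0,$$
are orthonormal. For this valuation $\exp e$ gains $0$ and $\exp(pe)-1$ gains $p$. Since $\nu(p)=p$, the operator $(\exp e-1)^p$ gains $p$ as well.

In particular $g$ is $\sigma_\gamma$-small for all $\gamma\in\Psi_2$. By Proposition 2.2 it lies in $E$. It generates $E$, because $\mathbf R_d^{\Phi_A\smallsetminus\Psi_2}$ is a direct summand of $\mathbf W(\tilde R_d)$. This proves (1), and it proves (2) for $Y_1$.

The module $E^s$ does not depend on the ordering of $\Psi_1$ and $\Psi_2$. Exchanging them gives (2) for $Y_2$. ∎

**Proposition 3.4.** *There is an action $\rho$ of $K_d$ on $M_d$ by bounded operators, compatible with $M_\delta\subset M_{\delta\delta'}$, such that*
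$$\rho(g)\,a\,\rho(g)^{-1}=gag^{-1}\qquad(g\in K_d,\ a\in\Gamma).$$
*It commutes with $\ker\beta\subset T$. Up to scalars, $\Sigma_\beta=\rho(n_\beta)$ conjugates $T$ as $n_\beta$ does.*

*Proof.* The groups $\Gamma$, $T$ and $K_d$ act on $\mathcal H=H^m(L_2,W\langle L_2\rangle)$. Let $e_1,\dots,e_m$ be the root basis of $Y_2$ given by the $e_\gamma^\dagger$, $\gamma\in\Psi_1$. By Lemma 3.3 and the Hochschild–Serre spectral sequence,
$$\mathcal H\cong E\langle Y_2\rangle\Big/\sum_i(\exp e_i-\{e_i\})\,E\langle Y_2\rangle .$$

Proposition 2.2 decomposes $E$ as the sum of $E^s$ and finitely many $Y_2$-stable summands. On each of the latter, some $\exp(pe_i)-1$ has an inverse whose $j$-th power gains $-2j-C$. Since $\nu(\{e_i\}^p-1)=p>2$, the operator $\exp(pe_i)-\{e_i\}^p$ is invertible on series over that summand. So is its factor $\exp e_i-\{e_i\}$. These summands contribute nothing.

On $E^s\langle Y_2\rangle$, Lemma 3.3(2) allows us to substitute $\exp e_i$ for $\{e_i\}$ and to divide with remainder. Hence the inclusion of constants gives $E^s\cong\mathcal H$.

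This isomorphism respects $\Gamma$, and respects $T$ up to the character $\det(Y_2)^{-1}$. It is topological by the open mapping theorem, applied to the Koszul complex of $L_2$. Thus $K_d$ acts continuously on $E^s$. It commutes with $t$, so its operators are bounded. It also commutes with a generic element killed by $\beta$, so it preserves $M_d$ by Proposition 2.2. ∎

## 4. The action of the whole group

The operator $\Sigma_\beta$ is not semilinear over $\mathbf R_d$. We extend it to $\hat M_\eta$ by microlocalization, and then deduce the relations of $G$ from Schur's lemma.

**Lemma 4.1.** *Let $\mathfrak a\subset\mathfrak h$, and let $\Lambda$ be as in §1.4. Suppose that $\exp(p^3\mathfrak h)$ acts on $M_d/p^n$, extending the action of $\exp(p^3\mathfrak a)$. Suppose that it has an ordered basis $g_i$ such that $(g_i-1)^j$ gains $p^3j-C$ for all $j$. Then:*

1. *$M_d/p^n$ is a filtered $\Lambda$-module, for a filtration equivalent to $\nu/p^3$;*
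2. *its graded module is finitely generated and torsion-free over the localization of $k[\mathfrak a]$ at $d$;*
3. *the product of the completed stalks of its sheaf at the generic points of its support is $M_\eta/p^n$, and these points have dimension $r-1$.*

*Proof.* An ordered monomial of degree $j$ in the $g_i-1$ gains $p^3j-C'$, and $p$ is nilpotent. So the action extends to $\Lambda$. The function
$$m\longmapsto\inf_{\lambda\in\Lambda\smallsetminus0}\big(\lfloor\nu(\lambda m)/p^3\rfloor-\deg\lambda\big)$$
defines a compatible filtration equivalent to $\nu/p^3$.

Microlocalize at all non-zero homogeneous elements of $k[\mathfrak a]$. Computing over the Iwasawa algebra of $\exp(p^3\mathfrak a)$, we obtain $M_\eta/p^n$, with a filtration equivalent to $\nu/p^3$. Give $M_d/p^n$ the induced filtration. Its graded module is then torsion-free, and $d$ acts bijectively on it. This filtration is equivalent to a good one over the commutative microlocalized ring, whose Rees ring is noetherian. So it is good, which proves (2).

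By (2), the associated points are the finitely many points of the support above the generic point of $\operatorname{Proj}k[\mathfrak a]$. This gives (3). ∎

By Lemma 3.3(2), this applies to $\mathfrak h=\operatorname{Lie}\Gamma$ and $d=\delta\delta'$. The bounded operator $\Sigma_\beta$ normalizes $\Gamma$. It therefore acts on the associated sheaf and permutes the generic points of its support. By functoriality it extends to an element of $\mathcal A$ with the same relations to $\Gamma$ and $T$.

For $i\ne\alpha,\beta$, let $\Sigma_i$ be the action of $n_i\in P_0$.

**Theorem 4.2.** *There is a homomorphism $G\to\mathcal A$ that agrees with the given action on $U$, and agrees up to scalars with $T$ and the $\Sigma_i$. The submodule $\hat M_\delta$ is stable under $G_3$.*

*Proof.* We first claim that, for every positive root $\gamma\ne\alpha_i$,
$$\Sigma_iu_\gamma(a)\Sigma_i^{-1}=n_iu_\gamma(a)n_i^{-1}.\tag{4.1}$$
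Only $i=\alpha,\beta$ need proof. We know (4.1) on $A$ when $i=\alpha$, and on $\Gamma$ when $i=\beta$. Both groups are normal in $B$. For any other $\gamma$, the quotient $c(a)$ of the two sides therefore commutes with $A$. It commutes up to a scalar with a generic element killed by $s_i\gamma$, so it is a scalar by Lemma 2.3. The character $a\mapsto c(a)$ is invariant under $T$, hence trivial. This proves the claim.

Let $J$ be a pair of simple roots. Consider a word in $T$ and in the $u_{\alpha_i}(a)$ and $\Sigma_i$, $i\in J$, whose value in $G$ is $1$. By (4.1), it centralizes all positive root subgroups outside the span of $J$, and in particular $A$. It commutes up to a scalar with a generic element killed by $J$. By Lemma 2.3 it is a scalar.

The Steinberg group $\mathrm{St}(\mathbb Z_p)$ has a presentation on the $u_{\alpha_i}(a)$ and $n_i$ in which each relator involves at most two nodes [Al, Theorems 1.1 and 1.2]. We thus obtain a homomorphism $\mathrm{St}(\mathbb Z_p)\to\mathcal A/\mathbb Z_p^\times$. In type E every central extension of the Steinberg group splits [St1], so this lifts to $\mathcal A$.

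Over a local ring, the kernel of $\mathrm{St}\to\mathbf G$ is generated by the Steinberg symbols of any one long root [St2]. Choose a simple root $\alpha_i\neq\alpha,\beta$. The subgroup generated by the $u_{\pm\alpha_i}(a)$ is perfect, so on it our lift agrees with the action of $P_0$. The symbols therefore act trivially, and $G$ acts. Each $u_\gamma(a)$ is a commutator with an element of $T$, so the action on $U$ is the given one.

It remains to prove stability under $G_3$. The operator $\rho(u_\beta(pa))$ is semilinear, so it extends to $\hat M_\eta$. By Lemma 2.3 it is a scalar multiple of $u_\beta(pa)$. Conjugating by $\Sigma_\beta$, we see that $u_{-\beta}(pa)$ acts on $M_{\delta\delta'}$ as a multiple of $\rho(u_{-\beta}(pa))$. Hence it preserves $\hat M_\delta$.

This module is also stable under $B$ and the $n_i$ with $i\ne\beta$. The roots with $\beta$-coefficient $-1$ are conjugate under these $n_i$. Taking commutators, we find that $\hat M_\delta$ is stable under $u_\gamma(p^3\mathbb Z_p)$ for every root $\gamma$. These subgroups and $T\cap G_3$ generate $G_3$. ∎

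## 5. From sheaves to Iwasawa modules

We glue the translates of $M_\delta/p^n$ outside a finite subset of $\mathbb P=\operatorname{Proj}k[\mathfrak g]$. We then show that the missing points cause no obstruction, and take global sections.

### 5.1. Gluing

The conjugates of $e_\theta$ span $\mathfrak g/p$. So $G_3$ has an ordered basis consisting of conjugates of $u_\theta(p^3)$. Since $G$ acts by bounded operators, Lemma 4.1 applies with $\mathfrak h=\mathfrak g$ to $M_\eta/p^n$ and to $M_\delta/p^n$.

The first module defines a $G$-equivariant sheaf $\mathcal K_n$ on $\mathbb P$. Its graded sheaf is a sum of direct images from finitely many points of dimension $r-1$. The second module defines a subsheaf $\mathcal N_n$ of $\mathcal K_n$ on the affine open set $D(\delta)$.

We give each translate $g\mathcal N_n$ the filtration induced from $\mathcal K_n$. This is equivalent to the transported filtration, hence good. Put $\mathcal U=\bigcup_{g\in G}D(g\delta)$.

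**Proposition 5.1.** *We have $\mathcal U=\mathbb P\smallsetminus\mathbb P(k)$. The sheaves $g\mathcal N_n$ glue to a $G$-equivariant subsheaf $\mathcal M_n\subset\mathcal K_n|_{\mathcal U}$.*

*Proof.* Represent a point $z\in\mathbb P$ by a linear map from $\mathfrak g/p$ to a field. Call $gB$ *good* if $z\in D(g\delta)$. This means that $z(ge_\theta)$ and $z(ge_{\theta'})$ are linearly independent over $k$.

Suppose that $gB$ is good, and pass to $gu_{\alpha_i}(a)n_iB$. If $i\ne\beta$, the chart and the subsheaf do not change. If $i=\beta$, then $e_{\theta'}$ is replaced by $\pm e_{\theta''}\pm ae_{\theta'}$. The new coset is therefore good for all but at most one class of $a$ modulo $p$. When it is good, the germ of the subsheaf at $z$ is unchanged, because $M_{\delta\delta'}$ is stable under $n_\beta$.

The longest element of the Weyl group has a reduced expression $c^{h/2}$, with $c$ a bipartite Coxeter element [Bo, V, §6, Exercise 2]. It contains $s_\beta$ exactly $h/2$ times. Following this expression with arbitrary parameters gives each point of the big cell relative to $gB$ exactly once.

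Let $l$ be the number of positive roots. The cosets reached through good cosets thus contain at least $p^l(1-1/p)^{h/2}$ full residue classes. The total number of residue classes is
$$|(\mathbf G/\mathbf B)(k)|\le p^l(1-1/p)^{-\operatorname{rank}\mathbf G}.$$
As $\operatorname{rank}\mathbf G\le h/2$, the proportion reached is at least $1-h/p>1/2$. Any two good cosets therefore reach a common one. So their germs agree, and the sheaves glue.

Now suppose that $z\notin\mathcal U$. Repeat the count for the condition $z(ge_\theta)\ne0$, with $\alpha$ in place of $\beta$. An $\alpha$-step moves $ge_\theta$ within the plane spanned by $ge_\theta$ and $ge_{\theta'}$, which $z$ maps into a single $k$-line. Hence all non-zero values $z(ge_\theta)$ span the same $k$-line, and $z\in\mathbb P(k)$. Conversely, every $g\delta$ vanishes on $\mathbb P(k)$. ∎

Cohomology below is Čech cohomology for finite covers by affine open subsets of the charts. The sheaves are acyclic on such subsets, because their filtrations are complete and exhaustive with coherent graded pieces.

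### 5.2. The missing points

Write $\mathcal M=\mathcal M_1$, with decreasing filtration $\mathcal M^i$. The coherent sheaf $\mathcal F=\mathcal M^0/\mathcal M^1$ is non-zero and pure of dimension $r-1$, and $\mathcal M^i/\mathcal M^{i+1}=\mathcal F(i)$. Let $j:\mathcal U\to\mathbb P$ be the inclusion. Since $r-1\ge2$, the sheaf $j_*\mathcal F$ is coherent and pure.

From now on, $t$ denotes $u_\theta(p^3)-1\in k[[G_3]]$. If two roots $\gamma_1,\gamma_2$ of $V$ sum to $\theta$, then
$$[u_{\gamma_1}(p^3),u_{\gamma_2}(p^3)]=(1+t)^{\pm p^3}.\tag{5.1}$$
Taking determinants shows that *this relation has no non-zero finite-dimensional representation over a field containing $k((t))$*.

Put $\mathcal V=D(e_\theta)$ and $\mathcal V^\circ=\mathcal V\cap\mathcal U$. Let $\mathbb A$ be the affine space with coordinates $e_\gamma/e_\theta$, where $\gamma$ runs over the roots of $V$.

**Lemma 5.2.** *The support of $j_*\mathcal F$ in $\mathcal V$ is finite over $\mathbb A$.*

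*Proof.* Each root vector of $V$ is conjugate to $\pm e_{\theta'}$ under the Levi subgroup. The corresponding charts are pulled back from $\mathbb A$, and they cover the preimage of $\mathbb A\smallsetminus\mathbb A(k)$. Over this open set the support is finite, by Lemma 4.1.

Take a component of the support and normalize the closure of its image in the function field of the component. The result is a normal affine variety of dimension $r-1\ge2$, finite over $\mathbb A$. A regular function on the component is regular on this variety outside a finite set, hence everywhere. It is therefore integral over $k[\mathbb A]$. ∎

**Proposition 5.3.** *We have $H^1(\mathcal V^\circ,\mathcal M)=0$, and likewise for every $G$-translate of $\mathcal V^\circ$. The graded pieces of $j_*\mathcal M$ are the twists $\bar{\mathcal F}(i)$ of a coherent subsheaf $\bar{\mathcal F}\subset j_*\mathcal F$ extending $\mathcal F$.*

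*Proof.* The argument is the same for every translate, so we work on $\mathcal V$. There $\mathcal M^i=t^i\mathcal M^0$. Put
$$C_i=H^1(\mathcal V^\circ,\mathcal M^0/t^i),\qquad C=H^1(\mathcal V^\circ,\mathcal M^0).$$
These are modules over the ring generated by $t$ and the elements $z_\gamma=(u_\gamma(p^3)-1)/t$, for $\gamma$ a root of $V$. In this ring $t$ is central.

The module $C_1$ is the sum of the local cohomology modules $H^2_x(j_*\mathcal F)$ at the missing points. It is Artinian. By local duality and purity, its dual $C_1^*$ is finitely generated of dimension at most $1$ over the completed local rings.

By Lemma 5.2, each $C_i$ is Artinian over our ring, and each $H^0(\mathcal V^\circ,\mathcal M^0/t^i)$ is noetherian. The connecting maps between them therefore have finite-dimensional images.

Fix $\gamma$ and put $w=z_\gamma^p-z_\gamma$. The missing points are rational, so $w$ acts locally nilpotently on each $C_i$. The space $C_i^*[1/w]$ is finite-dimensional over $k((w))$. Let $\Pi_i$ be its dual over this field. The connecting maps vanish after this operation, so the sequences
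$$0\longrightarrow\Pi_i\xrightarrow{\ t^{i'}\ }\Pi_{i+i'}\longrightarrow\Pi_{i'}$$
are exact. Consequently $\Pi=\varprojlim\Pi_i$ is free of finite rank over $k((w))[[t]]$.

Choose the pair in (5.1) different from $\{\gamma,\theta-\gamma\}$. Its two group elements commute with $w$ and $t$, so the determinant argument gives $\Pi=0$. As the $\Pi_i$ are finite-dimensional, the map $\Pi_i\to\Pi_1$ is zero for large $i$.

Let $C_\infty\subset C_1$ be the stable image of the $C_i$. We have shown that $C_\infty^*[1/w]=0$ for every $\gamma$. By Lemma 5.2, the elements $w$ have only finitely many common zeros on the support. Thus $C_\infty$ is finite-dimensional.

The module $C/tC$ embeds in $C_\infty$, and $C$ is derived $t$-complete. So $C$ is finitely generated over $k[[t]]$. A second application of (5.1) gives $H^1(\mathcal V^\circ,\mathcal M)=C[1/t]=0$.

Choose $a$ with $t^aC=0$. For $b\ge a$, the image of $H^0(\mathcal V^\circ,\mathcal M^0/t^{i+b})$ in $H^0(\mathcal V^\circ,\mathcal M^0/t^i)$ is then independent of $b$. These images commute with localization, so the same holds on principal open subsets of $\mathcal V$. By the Mittag-Leffler condition, sections in the stable image lift to $\mathcal M^0$. The stable image for $i=1$ is the required sheaf $\bar{\mathcal F}$. ∎

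### 5.3. Global sections

**Proposition 5.4.** *The $k[[G_3]]$-module $H^0(\mathcal U,\mathcal M)$ is finitely generated of dimension $r$, and $H^1(\mathcal U,\mathcal M)$ is finite.*

*Proof.* The translates of $\mathcal V$ cover $\mathbb P$. By Proposition 5.3, both groups are computed by the Čech complex of $j_*\mathcal M$ for this cover.

By Serre vanishing and completeness, $j_*\mathcal M^i$ has no higher cohomology for large $i$. Hence $\operatorname{gr}H^0(\mathcal U,\mathcal M)$ is a submodule of $\bigoplus_iH^0(\mathbb P,\bar{\mathcal F}(i))$ and agrees with it in large degrees. The latter module is finitely generated and pure of dimension $r$. This proves the first assertion.

Let $D$ be the dual of $H^1(\mathcal U,\mathcal M)$. It has a complete filtration whose graded module is a subquotient of the graded dual of $\bigoplus_iH^1(\mathbb P,\bar{\mathcal F}(i))$. By local duality and purity, this graded dual is finitely generated of dimension at most $1$.

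Suppose that $D$ is infinite. Then some conjugate of $e_\theta$ does not act nilpotently on $\operatorname{gr}D$. Microlocalizing at it gives a non-zero finite-dimensional space over the corresponding conjugate of $k((t))$. This contradicts (5.1). ∎

**Theorem 5.5.** *Let $p>2h$. There is a finitely generated $\mathbb Z_p[[G]]$-module $\mathbf M$ without $p$-torsion such that*
$$d(\mathbf M/p\mathbf M)=d(\mathbf M[1/p])=h-1.$$

*Proof.* Let $K_n$ be the Čech complex of $\mathcal M_n$ for the cover by the charts $D(g\delta)$. Exactness of microlocalization gives exact sequences
$$0\to K_{n}\xrightarrow{\,p^{n'}\,}K_{n+n'}\to K_{n'}\to0 .$$
So $K=\varprojlim K_n$ is a complex of $p$-adically complete modules without $p$-torsion, and $K/p=K_1$. Put
$$\mathbf M=H^0(K)=\varprojlim H^0(\mathcal U,\mathcal M_n).$$
This module is $p$-adically complete, has no $p$-torsion, and carries compatible actions of $\mathbb Z_p[[G_3]]$ and $G$.

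The group $H^1(K)$ is derived $p$-complete, and $H^1(K)/p$ embeds in the finite group $H^1(K_1)$. Hence $H^1(K)$ is finitely generated over $\mathbb Z_p$. In the exact sequence
$$0\to\mathbf M/p\mathbf M\to H^0(\mathcal U,\mathcal M)\to H^1(K)[p]\to0$$
the last term is therefore finite. By Proposition 5.4, $\mathbf M/p\mathbf M$ is finitely generated of dimension $r$.

By completeness $\mathbf M$ is finitely generated. The space $\mathbf M[1/p]$ is infinite-dimensional, because $\mathbf M/p\mathbf M$ is. Its canonical dimension is at most $r$ by (1.1), and at least $r$ by the theorem of Ardakov and Wadsley. ∎

**Corollary 5.6.** *Let $G'$ be a compact $p$-adic analytic group whose Lie algebra is split of type $E_6$, $E_7$ or $E_8$, with $p\ge29$, $37$ or $61$ respectively. For any finite extension of $\mathbb Q_p$ as coefficient field, the least positive canonical dimension of a finitely generated module over the rational Iwasawa algebra of $G'$ is $11$, $17$ or $29$ respectively.*

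*Proof.* The groups $G$ and $G'$ have isomorphic open subgroups. Restrict $\mathbf M[1/p]$ to such a subgroup, induce to $G'$, and extend scalars. These operations preserve canonical dimension. The lower bound is [AW, Theorem A]. ∎
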